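# Sharp Rates for Sequential Quasi-Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential quasi-Monte Carlo (SQMC) is a particle filter that sorts its $N$ particles along a Hilbert curve and then moves them with a scrambled net. Its unweighted case is the Array-RQMC method for Markov chains. In experiments both beat the mean square error $1/N$ of Monte Carlo, but their rate in dimension $d\ge2$ has been an open problem. The original analysis gives $o(1/N)$. The best bound we know of is $O(N^{-1-4/(d(d+4))})$, for a specially designed point set.

We determine the rate. For smooth models the mean square error is $O(N^{-1-2/d})$, however many random numbers a transition uses, and this is attained by a bilinear model. For Lipschitz models with $s$ random numbers per transition it is $O(N^{-1-2/(d+s)})$, which for $s\ge d$ is optimal among all randomized algorithms. We also treat discontinuous dynamics, Gaussian noise and long time series. The proofs take the short-matching argument for the discrepancy of kernels and apply it at every scale of the net.

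## 1 Introduction

This paper bounds the error of simulating a weighted Markov chain with particles driven by a low-discrepancy point set. A *model* consists of a state space $\mathcal X=[0,1]^d$ with $d\ge2$, a horizon $T$, and, for $t=0,\dots,T$, a transition map and a bounded weight
$$\Gamma_t:\mathcal X\times[0,1]^s\to\mathcal X,\qquad w_t:\mathcal X\times[0,1]^s\to[0,\infty).$$
The maps $\Gamma_0$ and $w_0$ ignore their first argument. With $V_0,\dots,V_T$ independent and uniform on $[0,1]^s$, the chain is $X_t=\Gamma_t(X_{t-1},V_t)$. For a bounded test function $\varphi$ put
$$\gamma(\varphi)=\mathbf E\Big[\varphi(X_T)\prod_{t=0}^Tw_t(X_{t-1},V_t)\Big],\qquad Z=\gamma(1),\qquad \pi(\varphi)=\gamma(\varphi)/Z,$$
where we assume $Z>0$. In a state-space model $Z$ is the likelihood of the data and $\pi$ is the filtering distribution. The task is to estimate both.

Three kinds of model serve as examples.

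- In a *smooth* model, $\Gamma_t$, $w_t$ and $\varphi$ have $s+1$ continuous derivatives on their closed domains.
- In a *Lipschitz* model they are only Lipschitz.
- A model *with jumps* may contain Metropolis steps, indicator weights or an indicator test function.

**Nets.** Let $N=2^m$. A set of $N$ points in $[0,1)^D$ is a *$(q,m,D)$-net* if every dyadic box of volume $2^{q-m}$ contains exactly $2^q$ of them. Sobol' points are an example, with $q$ depending only on $D$. Owen's *scrambling* [14] randomly swaps the two halves of each dyadic interval, independently for every interval and every coordinate. The result is still a net, and each of its points is uniform.

**The algorithm.** SQMC [6] maintains particles $x^1_t,\dots,x^N_t$ with weights $W_t^n$ that sum to $1$. We start at $t=-1$ with arbitrary particles of equal weight. Step $t$ has three parts.

1. Sort the particles $x^i_{t-1}$ along the Hilbert curve. In this order, give particle $i$ a subinterval of $[0,1)$ of length $W^i_{t-1}$. Let $y_t(u)$ be the particle whose interval contains $u$.
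2. Draw a freshly scrambled $(q,m,1+s)$-net $(u^n,v^n)_{n\le N}$.
3. Set $x^n_t=\Gamma_t(y_t(u^n),v^n)$ and $\omega^n_t=w_t(y_t(u^n),v^n)$. Take $W^n_t$ proportional to $\omega^n_t$, or all equal if every $\omega_t^n$ is zero.

Write $Z^N_t=\prod_{r\le t}\big(\frac1N\sum_n\omega^n_r\big)$. The estimates are $Z^N=Z^N_T$ and $\pi^N(\varphi)=\sum_nW^n_T\varphi(x^n_T)$, and we measure
$$\mathrm{err}_N(\varphi)=\mathbf E\,(Z^N-Z)^2+\mathbf E\,(\pi^N(\varphi)-\pi(\varphi))^2 .$$
If all weights equal $1$ and the $u^n$ fall in distinct intervals of length $1/N$, each particle has exactly one descendant. The algorithm is then Array-RQMC [9] with the Hilbert sort [10].

### 1.1 Our Results

Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d,s,q,T$, the model and $\varphi$, but never on $N$. The algorithm is not modified in any way.

**Theorem 1.1.** *Every smooth model has $\mathrm{err}_N(\varphi)=O(N^{-1-2/d})$.*

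*Conversely, suppose that $s\ge d$ and that the first two coordinates of the net form a $(0,m,2)$-net, as they do for Sobol' points. Then there is a model with $T=1$, unit weights and polynomial transitions in which the mean of $X_1$ is estimated with mean square error $\Omega(N^{-1-2/d})$. This holds for every rule of sorting the particles.*

Rougher models are covered by one definition. For a real or vector valued $f$ on $\mathcal X\times[0,1]^s$, let
$$\mathrm{osc}_\delta f(x,v)=\sup\big\{\|f(x',v')-f(x,v)\| : \|(x',v')-(x,v)\|\le\delta\big\}.$$
For $1\le p\le2$, call $f$ *$p$-regular with constant $A$* if $\|f\|\le A$ everywhere and
$$\Big(\int \mathrm{osc}_\delta f(x,v)^p\,dv\Big)^{1/p}\le A\delta\qquad\text{for all } x\in\mathcal X,\ \delta>0 .$$
Lipschitz functions are $2$-regular. Section 2 shows that the usual jumps are $1$-regular.

**Theorem 1.2.** *If all $\Gamma_t$, all $w_t$ and $\varphi\circ\Gamma_T$ are $p$-regular, then $\mathrm{err}_N(\varphi)=O(N^{-1-p/(d+s)})$.*

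*In particular, Lipschitz models have error $O(N^{-1-2/(d+s)})$. For $s\ge d$, no randomized algorithm that evaluates the model at $O(N)$ points has a smaller order of worst-case error on Lipschitz models.*

In the usual case $s=d$, the exponents gained over Monte Carlo are as follows.

| | previous bound [11] | Lipschitz | smooth |
|---|---|---|---|
| general $d$ | $4/(d(d+4))$ | $1/d$ | $2/d$ |
| $d=2$ | $1/3$ | $1/2$ | $1$ |
| $d=4$ | $1/8$ | $1/4$ | $1/2$ |

Section 5 extends the smooth rate to models on $\mathbb R^d$ with Gaussian noise, with an arbitrarily small loss in the exponent when $d=2$. It also shows that, under a mixing condition, $O(T^{d/(d+2)})$ particles estimate the likelihood of $T$ observations with constant relative variance.

**Proof overview.** The starting point is Phillips's construction of $\varepsilon$-samples for kernels [19]. He pairs up $n$ points by a min-cost matching and uses a fair coin to color the ends of each edge oppositely. The $d$th powers of the edge lengths in a bounded region sum to $O(1)$, by a packing argument of Bern and Eppstein [2]. Jensen's inequality then bounds the sum of squared lengths by $O(n^{1-2/d})$. That sum controls the variance of the signed sum of any function of bounded slope.

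A scrambled net does the same thing to the sorted particles. In a $(0,m,2)$-net, two neighboring particles of equal weight receive noise from opposite halves of $[0,1]$, and a coin decides which gets which. The net also pairs neighboring *blocks* of particles. A block of mass $2^{-a}$ is balanced against its neighbor on about $m-a$ binary digits of the noise.

We therefore need the short-matching estimate at all scales, and for functions with values in $L^2([0,1]^s)$. Section 3 proves it, for arbitrary particles and weights. Section 4 applies it to one Haar level of the noise at a time. For a smooth model, passing to blocks twice as large costs a factor $2^{2/d}$, and the extra digit of noise gains a factor $4$. The finest pairing therefore dominates, which is why $s$ drops out of the exponent. A martingale argument in Section 4.1 adds up the steps.

### 1.2 Motivation

**Rates for Array-RQMC and SQMC.** L'Ecuyer, Lécot and Tuffin [9] introduced Array-RQMC and proved a variance bound $O(N^{-3/2})$ for one-dimensional chains driven by stratified points. Experiments show improved rates in higher dimensions too [10]. Gerber and Chopin [6] introduced SQMC and proved that its mean square error is $o(1/N)$, with no explicit rate.

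For the resampling step alone, Gerber, Chopin and Whiteley [7] proved a variance bound $O(N^{-1-1/d})$. Li, Wang, Deng and Liu [11] improved it to $O(N^{-1-2/d})$, using the Hölder continuity of the Hilbert curve as we do in Lemma 3.1. He and Owen [8] had obtained the same exponent for sampling the uniform measure along the curve.

For the whole algorithm, [11] obtains $O(N^{-1-4/(d(d+4))})$ under Lipschitz assumptions with a purpose-built point set. To our knowledge this is the best earlier bound, and it is the work closest to ours. Theorem 1.1 shows that for smooth models the whole algorithm is as accurate as its resampling step.

**Which dimension matters.** The gain of SQMC is observed to fade as the dimension grows. Chopin and Gerber [4] attribute this to the Hilbert sort and propose reducing the dimension of the sorted variable. Theorem 1.1 supports this explanation: the exponent depends on $d$ and not on $s$, and no other sort improves it.

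**Long time series.** Under mixing conditions, the likelihood estimate of a standard particle filter has relative variance $O(T/N)$ once $N\gtrsim T$ [3]. One therefore takes $N$ proportional to $T$, at a cost quadratic in $T$. A bound of $o(1/N)$ for fixed $T$ does not say whether SQMC needs fewer particles. Corollary 5.2 shows that it does.

## 2 Preliminaries

**Examples of regular functions.** Products of $p$-regular functions are $p$-regular, because $\mathrm{osc}_\delta(fg)\le\|f\|_\infty\mathrm{osc}_\delta g+\|g\|_\infty\mathrm{osc}_\delta f$. A Lipschitz function of a $p$-regular map is also $p$-regular.

A Metropolis step moves to a proposal $Y(x,v_1,\dots,v_{s-1})$ if $v_s\le\rho(x,v_1,\dots,v_{s-1})$, and otherwise stays at $x$. Suppose $Y$ and $\rho$ are Lipschitz. Then the oscillation is $O(\delta)$ unless $|v_s-\rho|=O(\delta)$, so the step is $1$-regular.

Similarly, suppose that $\Gamma$ is Lipschitz, that the laws of $\Gamma(x,V)$ have uniformly bounded densities, and that $K$ is convex. Then $\mathbf 1_K\circ\Gamma$ is $1$-regular, since the part of the cube within distance $\delta$ of $\partial K$ has volume $O(\delta)$.

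**Haar levels.** For $a\ge0$, let $E_a$ be the operator that averages a function on $[0,1)$ over the dyadic intervals of length $2^{-a}$. Put $\Delta_0=E_0$, and $\Delta_a=E_a-E_{a-1}$ for $a\ge1$. For a vector $k$ of $D$ nonnegative integers, let $\Delta_k=\Delta_{k_1}\otimes\dots\otimes\Delta_{k_D}$ and $|k|=\sum_jk_j$. The $\Delta_k$ are mutually orthogonal projections of $L^2([0,1)^D)$ that sum to the identity.

**Theorem 2.1** (Owen [14, 15, 17]). *Let $F\in L^2([0,1)^D)$, and let $\widehat F$ be its average over a scrambled $(q,m,D)$-net. Then $\mathbf E\widehat F=\int F$ and*
$$\mathrm{Var}\,\widehat F=\frac1N\sum_{k\ne0}\lambda_k\|\Delta_kF\|_2^2 .$$
*The coefficients $\lambda_k$ depend only on the net. They satisfy $0\le\lambda_k\le2^q3^D$, and $\lambda_k=0$ when $|k|\le m-q$.*

We use this with $D=1+s$ and write $k=(a,b)$. Here $a$ is the level of the variable $u$, and $b=(b_1,\dots,b_s)$ is the level of the noise $v$. For the upper bounds we need only
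$$\mathrm{Var}\,\widehat F\le\frac{2^q3^{1+s}}{N}\sum_{a+|b|>m-q}\|\Delta_{(a,b)}F\|_2^2 .\tag{1}$$

**The Hilbert curve.** This is a surjection $H:[0,1]\to[0,1]^d$ with
$$\|H(r)-H(r')\|\le\kappa\,|r-r'|^{1/d},\qquad\kappa=2\sqrt{d+3};\tag{2}$$
see [8]. To allow other state spaces later, fix a map $\psi:\mathcal X\to[0,1]^d$. It is the identity when $\mathcal X$ is the cube. A particle $x$ is sorted by a fixed choice of preimage of $\psi(x)$ under $H$.

Call $y:[0,1)\to\mathcal X$ an *arrangement* if it takes finitely many values and $\psi(y(u))=H(r(u))$ for some nondecreasing function $r$. Each $y_t$ is an arrangement.

## 3 Short Blocks in an Arrangement

A dyadic interval $I$ selects a block $y(I)$ of consecutive particles. The blocks of one level take the place of the edges of a short matching. A single block may be long, but a long block uses up a large part of the curve.

**Lemma 3.1.** *Let $y$ be an arrangement, let $a\ge0$ and $0<p\le2$, and let $\delta_I$ be the diameter of $\psi(y(I))$. With sums over the dyadic intervals of length $2^{-a}$,*
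$$\sum_I\delta_I^{\,d}\le\kappa^d\qquad\text{and}\qquad2^{-a}\sum_I\delta_I^{\,p}\le\kappa^p\,2^{-ap/d}.$$

*Proof.* Let $\ell_I=\sup_Ir-\inf_Ir$. Since $r$ is nondecreasing, $\sum_I\ell_I\le1$. By (2), $\delta_I^d\le\kappa^d\ell_I$, which gives the first bound. Since $p\le d$, Jensen's inequality gives
$$2^{-a}\sum_I\delta_I^p\le\Big(2^{-a}\sum_I\delta_I^d\Big)^{p/d},$$
and the second bound follows. ∎

**Lemma 3.2.** *Let $g$ map $\mathcal X$ into a Hilbert space, with $\|g(x)-g(x')\|^2\le B\,\|\psi(x)-\psi(x')\|^p$ for some $0<p\le2$. Then for every arrangement $y$ and every $a\ge0$,*
$$\sum_{a'>a}\|\Delta_{a'}(g\circ y)\|_2^2=\|g\circ y-E_a(g\circ y)\|_2^2\le\kappa^pB\,2^{-ap/d}.$$

*Proof.* The equality holds by orthogonality. For $u\in I$, the vector $E_a(g\circ y)(u)$ is an average of vectors $g(y(u'))$ with $u'\in I$. Its squared distance from $g(y(u))$ is therefore at most $B\delta_I^p$. Integrate over $u$ and apply Lemma 3.1. ∎

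The lemma assumes nothing about the positions, number or weights of the particles. We can therefore use it conditionally on the past of the algorithm, without first proving that the particles are well spread.

## 4 Small Variance for One Step

Fix an arrangement $y$ and a function $f:\mathcal X\times[0,1]^s\to\mathbb R$. Put $F(u,v)=f(y(u),v)$, and let $\widehat F$ be its average over a scrambled $(q,m,1+s)$-net, with $m\ge q$. In this section, up to Section 4.1, $C$ depends only on $d,s,q$ and the exponents that appear.

**Regular integrands.** Here a single choice of scales is enough.

**Lemma 4.1.** *Let $\mathcal X=[0,1]^d$. If $f$ is $p$-regular with constant $A$, then $\mathrm{Var}\,\widehat F\le CA^2N^{-1-p/(d+s)}$.*

*Proof.* The oscillation of $f$ is at most $2A$. Hence for every $x$ and $\delta$,
$$\int\mathrm{osc}_\delta f(x,v)^2\,dv\le(2A)^{2-p}(A\delta)^p\le2A^2\delta^p.\tag{3}$$
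Let $j=\lfloor(m-q)/(d+s)\rfloor$. Let $P$ apply $E_{dj}$ in the variable $u$, and let $P'$ apply $E_j$ in each coordinate of $v$.

By (3), the map $g(x)=f(x,\cdot)\in L^2([0,1]^s)$ satisfies the hypothesis of Lemma 3.2 with $B=2A^2$. Therefore
$$\|F-PF\|_2^2\le2\kappa^pA^2\,2^{-pj}.$$
Next, $P'$ averages over cubes of diameter $\sqrt s\,2^{-j}$. Applying (3) for each fixed $u$ gives
$$\|F-P'F\|_2^2\le2A^2(\sqrt s\,2^{-j})^p.$$
Since $P$ is a contraction,
$$\|F-PP'F\|_2\le\|F-PF\|_2+\|F-P'F\|_2\le CA\,2^{-pj/2}.$$
The function $PP'F$ involves only levels with $a+|b|\le(d+s)j\le m-q$. So the sum in (1) is at most $\|F-PP'F\|_2^2$, which is at most $CA^2N^{-p/(d+s)}$. ∎

**Smooth integrands.** We now use every scale. Say that $f$ has *decay $\theta$ with constant $A$* if, for all levels $b$ and all $x,x'\in\mathcal X$,
$$\begin{aligned}\|\Delta_bf(x,\cdot)\|_2&\le A\,2^{-\theta|b|/2},\\ \|\Delta_b\big(f(x,\cdot)-f(x',\cdot)\big)\|_2&\le A\,2^{-\theta|b|/2}\,\|\psi(x)-\psi(x')\|.\end{aligned}\tag{4}$$

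**Lemma 4.2.** *Suppose $f$ has decay $\theta$ with constant $A$. If $0<\alpha\le2/d$ and $\alpha<\theta$, then $\mathrm{Var}\,\widehat F\le CA^2N^{-1-\alpha}$.*

*Proof.* Fix $b$, and let $a_0=m-q-|b|$. We claim that
$$\sum_{a>a_0}\|\Delta_{(a,b)}F\|_2^2\le\kappa^2A^2\,2^{-\theta|b|}\,2^{-\alpha a_0}.\tag{5}$$

Suppose first that $a_0\ge0$. Apply Lemma 3.2 to $g(x)=\Delta_bf(x,\cdot)$, with $p=2$ and $B=A^22^{-\theta|b|}$. This gives (5), since $2^{-2a_0/d}\le2^{-\alpha a_0}$.

Suppose next that $a_0<0$. The left side of (5) is then $\int\|\Delta_bf(y(u),\cdot)\|_2^2\,du$, which is at most $A^22^{-\theta|b|}$. This gives (5), since $2^{-\alpha a_0}>1$.

Summing (5) over $b$ bounds the sum in (1) by
$$\kappa^2A^2\,2^{-\alpha(m-q)}\sum_b2^{-(\theta-\alpha)|b|}=\kappa^2A^2\,2^{\alpha q}\,(1-2^{\alpha-\theta})^{-s}\,N^{-\alpha}.\qquad∎$$

To verify (4) we use estimates of Haar coefficients. Part (i) below is standard [16]. Part (ii) uses Owen's boundary growth condition [18]; see [12] for a related spectral estimate. For $J\subseteq\{1,\dots,s\}$, let $\partial_J$ differentiate once in each $v_j$ with $j\in J$. Write $\bar v_j=\min(v_j,1-v_j)$.

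**Lemma 4.3.** *Let $g$ have continuous derivatives $\partial_Jg$ on $(0,1)^s$ for all $J$.*

*(i) If $|\partial_Jg|\le B$ for all $J$, then $\|\Delta_bg\|_2\le B\,2^{-|b|}$.*

*(ii) Let $0<\eta<1/2$. If $|\partial_Jg(v)|\le B\prod_{j=1}^s\bar v_j^{-\eta}\prod_{j\in J}\bar v_j^{-1}$ for all $J$, then $\|\Delta_bg\|_2\le CB\,2^{-(1-2\eta)|b|/2}$.*

*Proof.* For a dyadic interval $I$ of length $\ell$, let $\chi_I$ equal $\ell^{-1/2}$ on its left half, $-\ell^{-1/2}$ on its right half, and $0$ elsewhere. Its antiderivative $\Lambda_I$ equals $\ell^{-1/2}\,\mathrm{dist}(\cdot,\partial I)$ on $I$ and vanishes elsewhere.

Let $J=\{j:b_j\ge1\}$. The products $\prod_{j\in J}\chi_{I_j}(v_j)$ with $|I_j|=2^{1-b_j}$ form an orthonormal basis of the range of $\Delta_b$. Integration by parts gives
$$\int g\prod_{j\in J}\chi_{I_j}\,dv=(-1)^{|J|}\int\partial_Jg\,\prod_{j\in J}\Lambda_{I_j}\,dv .$$
There are no boundary terms. Indeed, $\Lambda_I$ vanishes linearly at the ends of $I$, and a function not yet differentiated in $v_j$ grows at most like $\bar v_j^{-\eta}$. In both parts the bound on $\partial_Jg$ is a product, so the sum of squared coefficients can be bounded one coordinate at a time.

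(i) We have $\int\Lambda_I=\ell^{3/2}/4$, and there are $1/\ell$ intervals. So a coordinate $j\in J$ contributes a factor $\ell^2/16\le4^{-b_j}$. The other coordinates contribute $1$.

(ii) A coordinate outside $J$ contributes a constant. For a coordinate in $J$, let $I$ be the $i$th interval counted from the nearer end of $[0,1]$. If $i=1$, then $\Lambda_I\le\ell^{-1/2}\bar v$. If $i\ge2$, then $\bar v\ge(i-1)\ell$ on $I$. In both cases
$$\int\Lambda_I(v)\,\bar v^{-1-\eta}\,dv\le C\,\ell^{1/2-\eta}\,i^{-1-\eta}.$$
The squares of these bounds sum to at most $C\ell^{1-2\eta}$. ∎

**Corollary 4.4.** *Let $\mathcal X=[0,1]^d$. If $f\in C^{s+1}$, then $\mathrm{Var}\,\widehat F\le C\|f\|_{C^{s+1}}^2N^{-1-2/d}$.*

*Proof.* Each $\partial_Jf$ is bounded and Lipschitz in $x$. Apply Lemma 4.3(i) to $f(x,\cdot)$ and to $f(x,\cdot)-f(x',\cdot)$. It shows that $f$ has decay $2$ with constant $C\|f\|_{C^{s+1}}$. Now use Lemma 4.2 with $\alpha=2/d\le1$. ∎

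### 4.1 From One Step to the Whole Filter

We use the standard martingale decomposition for particle methods [5]. Put $h_T=\varphi$, and for $t=T,\dots,0$ define
$$f_t(x,v)=w_t(x,v)\,h_t(\Gamma_t(x,v)),\qquad h_{t-1}(x)=\int f_t(x,v)\,dv .$$
These functions are deterministic, and $h_{-1}$ is the constant $\gamma(\varphi)$.

**Lemma 4.5.** *Suppose that, for every $t$ and every arrangement $y$, the net average of $f_t(y(u),v)$ has variance at most $\sigma^2$. Suppose the same holds when $\varphi$ is replaced by $1$. Then $\mathrm{err}_N(\varphi)=O(\sigma^2)$.*

*Proof.* Let $Z^N_{-1}=1$ and $Y_t=Z^N_t\sum_nW^n_t\,h_t(x^n_t)$. Thus $Y_{-1}=\gamma(\varphi)$ and $Y_T=Z^N\pi^N(\varphi)$. By the definition of the algorithm,
$$Y_t=Z^N_{t-1}\cdot\frac1N\sum_nf_t(y_t(u^n),v^n).\tag{6}$$
Condition on all steps before $t$. Then $Z_{t-1}^N$ and $y_t$ are fixed, and the net is independent of them. By Theorem 2.1, the conditional mean of (6) is
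$$Z^N_{t-1}\int h_{t-1}(y_t(u))\,du=Y_{t-1}.$$
So $(Y_t)$ is a martingale. The conditional variance of $Y_t$ is at most $(Z^N_{t-1})^2\sigma^2$, and $Z^N_{t-1}\le\prod_{r<t}\|w_r\|_\infty$. Adding the increments gives
$$\mathbf E\big(Z^N\pi^N(\varphi)-\gamma(\varphi)\big)^2=O(\sigma^2).$$
Taking $\varphi=1$ gives $\mathbf E(Z^N-Z)^2=O(\sigma^2)$. Finally,
$$Z\big(\pi^N(\varphi)-\pi(\varphi)\big)=\big(Z^N\pi^N(\varphi)-\gamma(\varphi)\big)-(Z^N-Z)\,\pi^N(\varphi),$$
and $|\pi^N(\varphi)|\le\|\varphi\|_\infty$. ∎

*Proof of the upper bound in Theorem 1.1.* The class $C^{s+1}$ is closed under products, composition and integration in $v$. By backward induction, every $h_t$ and $f_t$ belongs to it. Apply Corollary 4.4 and Lemma 4.5. ∎

*Proof of the upper bound in Theorem 1.2.* The function $f_T$ is a product of $p$-regular functions, so it is $p$-regular. Suppose $f_t$ is $p$-regular with constant $A$. With $\delta=\|x-x'\|$, and since $p\ge1$,
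$$|h_{t-1}(x)-h_{t-1}(x')|\le\int\mathrm{osc}_\delta f_t(x,v)\,dv\le A\delta .$$
Thus $h_{t-1}$ is Lipschitz, and so $h_{t-1}\circ\Gamma_{t-1}$ and $f_{t-1}$ are $p$-regular. By induction every $f_t$ is $p$-regular. Apply Lemmas 4.1 and 4.5. ∎

## 5 Extensions

**Gaussian noise.** Many applications have $\mathcal X=\mathbb R^d$ and generate noise as $z=\Phi^{-1}(v)$, where $\Phi$ is the standard normal distribution function applied to each coordinate. As in [6], we sort after a logistic transformation. Let $\psi$ apply $r\mapsto1/(1+e^{-r})$ to each coordinate. Call a model *Gaussian* if the following hold.

- $\Gamma_t(x,v)=\mu_t(x)+S_t\Phi^{-1}(v)$, where $S_t$ is a $d\times s$ matrix and $\mu_0$ is constant.
- For $t\ge1$, the map $\mu_t$ has bounded continuous derivatives of orders $1,\dots,s+1$. Also $\|\mu_t(x)\|\ge c\|x\|-c'$ for some constants $c>0$ and $c'$.
- $w_t=G_t\circ\Gamma_t$, where $G_t\in C^{s+1}$ and its derivatives of orders $0,\dots,s+1$ are $O(e^{-M\|x\|})$ for every $M$.
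- $\varphi$ has bounded continuous derivatives of orders $0,\dots,s+1$.

This includes every linear Gaussian state-space model whose transition matrix is invertible and whose observation matrix has full column rank.

**Theorem 5.1.** *A Gaussian model has $\mathrm{err}_N(\varphi)=O(N^{-1-2/d})$ if $d\ge3$. If $d=2$, it has $\mathrm{err}_N(\varphi)=O(N^{-2+\varepsilon})$ for every $\varepsilon>0$.*

*Proof.* Let $g_t=G_th_t$. Then $f_t=g_t(\mu_t(x)+S_tz)$, and $h_{t-1}(x)$ is the mean of this expression over a standard normal $z$. By backward induction, $h_t$ has bounded derivatives up to order $s+1$, and those of $g_t$ decay faster than any exponential.

Let $\partial^z_J$ denote the mixed derivative in the variables $z_j$, $j\in J$. Then $\partial^z_Jf_t$ is bounded. For $t\ge1$, the choice $M=1/c$ gives, for some constant $K$,
$$\|\nabla_x\partial^z_Jf_t\|\le C\,e^{-M\|\mu_t(x)+S_tz\|}\le C'e^{-\|x\|}\,e^{K\|z\|}.$$
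For $t=0$ this gradient is zero. The logistic function has derivative at least $e^{-|r|}/4$ at $r$. So, as a function of $\psi(x)$ in the open cube, $\partial_J^zf_t$ has gradient $O(e^{K\|z\|})$. Hence
$$\big|\partial^z_Jf_t(x,\cdot)-\partial^z_Jf_t(x',\cdot)\big|\le C\,e^{K\|z\|}\,\|\psi(x)-\psi(x')\| .$$

We now change variables from $z$ to $v$. The normal tail satisfies $\bar v_j\le\sqrt{\pi/2}\,\Phi'(z_j)$ and $\bar v_j\le e^{-z_j^2/2}$. The first bound gives $dz_j/dv_j=O(1/\bar v_j)$. The second gives $e^{K|z_j|}=O(\bar v_j^{-\eta})$ for every $\eta>0$.

Lemma 4.3(ii) therefore applies to $f_t(x,\cdot)$ with $B=O(1)$, and to $f_t(x,\cdot)-f_t(x',\cdot)$ with $B=O(\|\psi(x)-\psi(x')\|)$. So $f_t$ has decay $\theta$ for every $\theta<1$. Lemma 4.2 then allows $\alpha=2/d$ if $d\ge3$, and any $\alpha<1$ if $d=2$. Lemma 4.5 completes the proof. ∎

**Long time series.** Return to $\mathcal X=[0,1]^d$. Call a smooth model *$K$-mixing*, where $K\ge1$, if the following hold for every $t$.

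- The $C^{s+1}$ norms of $\Gamma_t$ and $w_t$ are at most $K$.
- There is a kernel $Q_t\ge1/K$, with $\|Q_t(\cdot,x')\|_{C^{s+1}}\le K$ for every $x'$, such that for all bounded $h$,
$$\int w_t(x,v)\,h(\Gamma_t(x,v))\,dv=\int Q_t(x,x')\,h(x')\,dx'.$$

For example, one may take smooth positive weights and a smooth positive transition density, sampled by successive conditional quantiles.

**Corollary 5.2.** *In a $K$-mixing model,*
$$\mathrm{Var}(Z^N/Z)\le\exp\big(C(T+1)N^{-1-2/d}\big)-1,$$
*where $C$ depends only on $d,s,q$ and $K$. Hence $N=O(T^{d/(d+2)})$ particles give relative variance at most $1$.*

*Proof.* Take $\varphi=1$. Since $h_{t-1}=\int Q_t(\cdot,x')\,h_t(x')\,dx'$, we have
$$\min h_{t-1}\ge K^{-1}\!\int h_t,\qquad\|h_{t-1}\|_{C^{s+1}}\le K\!\int h_t .$$
These bounds and $h_T=1$ give, for $0\le t\le T$,
$$\|h_t\|_{C^{s+1}}\le K^2\min h_t\le K^3\min h_{t-1}.$$
Therefore $\|f_t\|_{C^{s+1}}\le C\min h_{t-1}$.

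We also have $Y_{t-1}\ge Z^N_{t-1}\min h_{t-1}$. By (6) and Corollary 4.4, the conditional variance of $Y_t$ is at most $CN^{-1-2/d}\,Y_{t-1}^2$. Thus $\mathbf EY_t^2\le(1+CN^{-1-2/d})\,\mathbf EY_{t-1}^2$. Iterate, starting from $Y_{-1}=Z$ and ending at $Y_T=Z^N$. ∎

**Lower bounds.** Appendix A proves the remaining halves of Theorems 1.1 and 1.2:

- with Sobol' points, no sort beats $N^{-1-2/d}$ on a certain bilinear model;
- no algorithm beats $N^{-1-2/(d+s)}$ on all Lipschitz models.

### 5.1 Future Directions

The exponents are sharp for smooth and for Lipschitz models when $s\ge d$. We have not proved a matching lower bound for $p<2$, and Theorem 5.1 loses a factor $N^\varepsilon$ in the plane. Our constants grow exponentially with $s$. It would be useful to have conditions on the model that avoid this.

Two further questions remain. One is whether $N^{1/2+1/d}(Z^N-Z)$ is asymptotically normal, at least along subsequences. The other is whether randomly shifted lattice rules, which have no analogue of (1), achieve the same rates.

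## Appendix A. Lower Bounds

Throughout, $s\ge d$, $T=1$, $w_0=1$ and $\Gamma_0(v)=(v_1,\dots,v_d)$. Thus $X_0$ is uniform on the cube.

**Smooth models (Theorem 1.1).** Let $w_1=1$ and $\Gamma_1(x,v)=v_1x$. Put $R=q+2d+1$ and assume $m\ge R$.

Condition on step $0$, and let $y$ list the particles $x^n_0$ in any order. The weights are equal, so $y$ is constant on dyadic intervals of length $1/N$. The estimate of $\mathbf EX_1$ is the net average of the vector function $F(u,v)=v_1\,y(u)$. Its mean square error is at least its expected conditional variance, summed over the $d$ coordinates. We bound this variance in three steps.

*The coefficients.* Let $k=(a,b,0,\dots,0)$, where $a,b\ge1$ are integers with $a+b=m+1$. We claim that $\lambda_k=2$.

Consider a normalized Haar function of level $k$. In the $(u,v_1)$-plane it is supported on a dyadic box of area $2/N$. On the four quarters of the box it takes the values $\pm\sqrt{N/2}$ in a checkerboard pattern. The $(0,m,2)$-net has exactly one point in each of the left, right, upper and lower halves of the box. So the box contains two points, in diagonally opposite quarters.

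The net average of the Haar function is therefore $\pm\sqrt{2/N}$. It has mean zero, so its variance is $2/N$. By Theorem 2.1, $\lambda_k=2$.

*The blocks cannot be short.* Let $j=\lfloor(m-q)/d\rfloor$. The particles form a $(q,m,d)$-net, so a dyadic cube of side $2^{-j}$ contains $N2^{-jd}\le2^{q+d}$ of them. An open ball of radius $2^{-j-1}$ meets at most $2^d$ such cubes. It therefore contains at most $2^{R-1}$ particles.

In any block of $2^R$ particles, at least half are then at distance at least $2^{-j-1}\ge N^{-1/d}/2$ from the mean of the block. Since $y=E_my$, this gives
$$\sum_{a=m-R+1}^m\|\Delta_ay\|_2^2=\|y-E_{m-R}\,y\|_2^2\ge\tfrac18N^{-2/d}.$$

*The variance.* For $b\ge1$, the function $v_1$ satisfies $\|\Delta_bv_1\|_2^2=4^{-b-1}$. All terms in Theorem 2.1 are nonnegative. Keeping only those with $a+b=m+1$ and $1\le b\le R$, the conditional variance is at least
$$\frac2N\sum_{a=m-R+1}^m\|\Delta_ay\|_2^2\;4^{-(m+1-a)-1}\ \ge\ 4^{-R-2}\,N^{-1-2/d}.\qquad∎$$

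**Lipschitz models (Theorem 1.2).** We use Bakhvalov's theorem [1]; see also [13]. Consider any randomized algorithm, possibly adaptive, that estimates $\int_{[0,1]^D}g$ from $n$ values of $g$. Then for some $1$-Lipschitz $g$ with $|g|\le1$, its mean square error is at least $c_D\,n^{-1-2/D}$.

Take $D=d+s$, $\Gamma_1(x,v)=x$ and $w_1=2+g$. This is a Lipschitz model with $Z=2+\int g$, and one evaluation of the model reveals at most one value of $g$. An algorithm that makes $O(N)$ evaluations therefore has worst-case mean square error $\Omega(N^{-1-2/(d+s)})$ for $Z$. ∎
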